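\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal E_s}
\def\S{\mathcal S}
\def\SR{\mathcal S^{\rm R}_s}
\def\SSr{\mathcal S^{\rm Sr}_s}
\def\SSp{\mathcal S^{\rm Sp}_s}
\def\ZR{Z_{\rm R}}
\def\ZSr{Z_{\rm Sr}}
\def\DR{\mathcal D^s_{\rm R}(\R^n_+)}
\def\DSr{\mathcal D^s_{\rm Sr}(\R^n_+)}

\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Extremals for fractional Neumann Sobolev inequalities\\ on half spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We give one short, self-contained argument showing that the Sobolev constants of the
{\em Restricted} and of the {\em Semirestricted Neumann Laplacians} on a half space are achieved,
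for all $s\in(0,1)$ and $n>2s$. It uses no cut-off functions, no extension operators and no
information on the extremals in $\R^n$. The strict inequalities between Sobolev constants follow
from a single relation, which is obtained by sliding a hyperplane.}

\medskip

\noindent
\textbf{2020 Mathematics Subject Classification:} 46E35; 35A23; 35R11.
\end{abstract}

\section{Introduction}
\label{S:Introduction}

For $n\ge3$, let $\S$ be the best constant in the Sobolev inequality
$\|\nabla u\|_2^2\ge \S\|u\|^2_{2n/(n-2)}$ on $\R^n$. Let $\S(\R^n_+)$ be the best constant in the
same inequality on $\R^n_+=\{x_1>0\}$, with no boundary condition. One half of the extremal
found by Aubin and Talenti \cite{Au,Ta} is an extremal on the half space, and
\begin{equation}
\label{eq:local}
2\,\S(\R^n_+)^{\frac n2}=\S^{\frac n2}.
\end{equation}
In the fractional setting the two halves of a function interact, and there are several natural
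Neumann problems. Three of them were studied by Musina and Nazarov in \cite{MN}.
The purpose of this note is to simplify the proofs of their existence theorems.

\medskip

From now on $s\in(0,1)$, $n>2s$, and $p=2^*_s=\frac{2n}{n-2s}$. For a measurable set
$Z\subseteq\R^{2n}$ let
$$
\E(u;Z)=\frac{C_{n,s}}2\iint\limits_Z\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dxdy,
$$
where $C_{n,s}>0$ is the usual constant in the definition of $(-\Delta)^s$. The Sobolev constant of
the whole space is
$$
\S_s=\inf_{0\ne u\in\mathcal D^s(\R^n)}\frac{\E(u;\R^{2n})}{\|u\|^2_{L^p(\R^n)}},\qquad
\mathcal D^s(\R^n)=\{u\in L^p(\R^n)~|~\E(u;\R^{2n})<\infty\}.
$$

The {\em Restricted Laplacian} retains only the interactions within the half space. Its quadratic
form is $\E(\,\cdot\,;\ZR)$ with $\ZR=\R^n_+\times\R^n_+$, and its Sobolev constant is
$$
\SR=\inf_{0\ne u\in\DR}\frac{\E(u;\ZR)}{\|u\|^2_{L^p(\R^n_+)}},\qquad
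\DR=\{u\in L^p(\R^n_+)~|~\E(u;\ZR)<\infty\}.
$$

\begin{Theorem}[\cite{MN}]
\label{T:Restricted}
The infimum $\SR$ is achieved, and $0<\SR<2^{-\frac{2s}n}\S_s$.
\end{Theorem}

The {\em Spectral Laplacian} is the power of order $s$ of the local Neumann Laplacian on $\R^n_+$.
Let $\SSp$ be the infimum of its quadratic form over the functions $u\in\DR$ with
$\|u\|_{L^p(\R^n_+)}=1$.

\begin{Theorem}[\cite{MN}]
\label{T:Spectral}
One has $\SSp=2^{-\frac{2s}n}\S_s$, and the restriction to $\R^n_+$ of
$U_s(x)=(1+|x|^2)^{\frac{2s-n}2}$ is an extremal.
\end{Theorem}

The {\em Semirestricted Laplacian}, which corresponds to the nonlocal Neumann condition of
\cite{DRV}, discards only the interactions within $\R^n_-=\{x_1<0\}$. Put
$\ZSr=\R^{2n}\setminus(\R^n_-)^2$. Let $\DSr$ consist of the measurable functions $u:\R^n\to\R$ such
that $u|_{\R^n_+}\in L^p(\R^n_+)$ and $\E(u;\ZSr)<\infty$, and let
$$
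\SSr=\inf_{u\in\DSr,\ u|_{\R^n_+}\ne0}\ \frac{\E(u;\ZSr)}{\|u\|^2_{L^p(\R^n_+)}}.
$$

\begin{Theorem}[\cite{MN,CTW,DDPV}]
\label{T:Semirestricted}
The infimum $\SSr$ is achieved, and $0<\SSr<\S_s$.
\end{Theorem}

In \cite[Theorem 1.3]{MN} an extremal is obtained under the hypothesis $\SSr<\S_s$, which is
conjectured there to hold in all cases. The conjecture was proved recently by Cinti, Talluri and Weth
\cite{CTW} and, independently, by DelaTorre, Dipierro, Pistoia and Valdinoci \cite{DDPV}.

We derive the upper bounds in Theorems \ref{T:Restricted} and \ref{T:Semirestricted} from the
following counterpart of (\ref{eq:local}), which seems to be new.

\begin{Theorem}
\label{T:sum}
The three constants satisfy
$\big(\SR\big)^{\frac n{2s}}+\big(\SSr\big)^{\frac n{2s}}\le\S_s^{\frac n{2s}}$.
\end{Theorem}

Let us compare our proofs with the earlier ones. The existence proofs in \cite{MN} combine Ekeland's
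principle, commutator estimates and two rounds of localization. The Semirestricted case requires, in
addition, a study of the best extension of a function to $\R^n_-$. The existence proof in
\cite{DDPV} uses this extension too, along with symmetrization and a concentration-compactness
analysis. In all of \cite{MN,CTW,DDPV} the strict inequalities rest on the explicit extremal $U_s$.
None of these tools enters our proofs of Theorems \ref{T:Restricted}, \ref{T:Semirestricted} and
\ref{T:sum}. We need only H\"older's inequality and textbook facts on convergence in Lebesgue spaces.
Even the Sobolev and Rellich theorems are proved along the way, from one pointwise estimate.

Several ideas are borrowed. Lemma \ref{L:refined} is a refined Sobolev inequality in the spirit of
\cite{GMO}, in the Morrey form that Palatucci and Pisante \cite{PP} used to find extremals on $\R^n$.
Its proof follows the averaging proof of the fractional Sobolev inequality attributed to Brezis
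(see \cite[Chapter 15]{Po}), with a choice of the radius as in Hedberg \cite{He}.
The closest precedent for our rescaling argument is due to Frank, Jin and Xiong \cite{FJX}. They treat
the Restricted form on functions vanishing at the boundary, for $s\ne\frac12$ and $n\ge4s$, by means of
a refined Sobolev inequality, Hardy's inequality and the Brezis--Lieb lemma. Testing an approximate
Euler--Lagrange equation with the weak limit is a standard device; here that equation comes from the
Cauchy--Schwarz inequality. Finally, the proof of Theorem \ref{T:sum} starts from the splitting of the
energy that \cite{CTW,DDPV} apply to far translates of $U_s$. We replace their asymptotic estimates by
the Restricted Sobolev inequality on $\R^n_-$, which applies to any function.

Section \ref{S:averages} contains two lemmata, and Theorem \ref{T:sum} is proved in Section
\ref{S:sum}. Theorems \ref{T:Restricted} and \ref{T:Semirestricted} are proved together in Section
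\ref{S:existence}. Theorem \ref{T:Spectral} is a direct consequence of Lieb's theorem on $\R^n$. We
recall its proof from \cite{MN} in Section \ref{S:Spectral} and claim no simplification there.

\bigskip
\noindent
{\small
{\bf Notation.}
We write
$$
\delta u(x,y)=u(x)-u(y),\qquad d\mu=\frac{C_{n,s}}2\,\frac{dxdy}{|x-y|^{n+2s}},\qquad
\E(u,v;Z)=\int_Z\delta u\,\delta v\,d\mu,
$$
so that $\E(u;Z)=\E(u,u;Z)$. The ball with center $x$ and radius $r$ is $B_r(x)$; further,
$B_r=B_r(0)$, $B_r^+=B_r\cap\R^n_+$ and $e_1=(1,0,\dots,0)$. The letter $c$ stands for positive
constants that depend on $n$ and $s$ only. We use the identities $\frac2p=1-\frac{2s}n$ and
$p-2=\frac{2sp}n$.}

\section{Averages on half spaces}
\label{S:averages}

Let $H\subset\R^n$ be an open half space and let $u\in L^p(H)$. For $x\in H$ and $r>0$ we denote by
$A_ru(x)$ the mean value of $u$ over $B_r(x)\cap H$, and we put
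$$
M(u)=\sup_{x\in H,\ r>0}r^{\frac np}A_r|u|(x),\qquad
g_u(x)=\int\limits_H\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy.
$$
Note that $\int_Hg_u\,dx=c\,\E(u;H\times H)$. Since $H$ contains at least one half of $B_r(x)$,
H\"older's inequality gives
\begin{gather}
\label{eq:M}
M(u)\le c\,\|u\|_{L^p(H)},\\
\label{eq:pointwise}
|u(x)-A_ru(x)|^2\le \frac c{r^n}\int\limits_{B_r(x)\cap H}(u(x)-u(y))^2\,dy\le c\,r^{2s}g_u(x).
\end{gather}

\begin{Lemma}
\label{L:refined}
If $u\in L^p(H)$ and $\E(u;H\times H)<\infty$, then
$$
\|u\|^p_{L^p(H)}\le c\,M(u)^{p-2}\,\E(u;H\times H).
$$
In particular, $0<\SR\le\SSr$.
\end{Lemma}

\proof
We can assume $M=M(u)>0$. Given $x\in H$ with $u(x)\ne0$, choose $r$ so that
$Mr^{-n/p}=\frac12|u(x)|$. Then $|A_ru(x)|\le\frac12|u(x)|$, and (\ref{eq:pointwise}) gives
$$
\frac14|u(x)|^2\le c\,r^{2s}g_u(x)=c\,\Big(\frac{2M}{|u(x)|}\Big)^{p-2}g_u(x).
$$
Thus $|u|^p\le cM^{p-2}g_u$ on $H$, and it remains to integrate. The resulting inequality and
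(\ref{eq:M}) yield $\SR>0$, while $\SR\le\SSr$ holds because $\ZR\subset\ZSr$.
\QED

\begin{Lemma}
\label{L:Rellich}
Assume that $\|u_h\|_{L^p(H)}$ and $\E(u_h;H\times H)$ are bounded, and that $u_h\to u$ weakly in
$L^2(K)$ for every bounded open set $K\subset H$. Then $u_h\to u$ strongly in each $L^2(K)$.
\end{Lemma}

\proof
Fix $r>0$. The functions $A_ru_h$ converge pointwise on $H$, and they are uniformly bounded by
(\ref{eq:M}). Hence they converge in $L^2(K)$. Integrating (\ref{eq:pointwise}), we get
$\|u_h-A_ru_h\|_{L^2(H)}\le Cr^s$ with $C$ independent of $h$ and $r$. Therefore
$\limsup_{h,k\to\infty}\|u_h-u_k\|_{L^2(K)}\le2Cr^s$. As $r$ is arbitrary, $u_h$ is a Cauchy sequence in
$L^2(K)$.
\QED

\section{Sliding a hyperplane: proof of Theorem \ref{T:sum}}
\label{S:sum}

Put $q=\frac n{2s}$, $a=\SSr$, $b=\SR$ and $\theta=\frac{a^q}{a^q+b^q}$. By Lemma \ref{L:refined} we have
$\theta\in(0,1)$. Take any $u\in\mathcal D^s(\R^n)$ with $\|u\|_{L^p(\R^n)}=1$. The integral of $|u|^p$
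over $\{x_1>t\}$ depends continuously on $t$ and takes all values in $(0,1)$. So, after a
translation, we can assume that $\int_{\R^n_+}|u|^pdx=\theta$. We use the Semirestricted inequality on
$\R^n_+$ and the Restricted one on $\R^n_-$. Since $\frac2p=1-\frac1q$, we obtain
$$
\E(u;\R^{2n})=\E(u;\ZSr)+\E(u;\R^n_-\times\R^n_-)
\ge a\,\theta^{1-\frac1q}+b\,(1-\theta)^{1-\frac1q}=(a^q+b^q)^{\frac1q}.
$$
Taking the infimum over $u$ proves the theorem.
\QED

\section{Restricted and Semirestricted Laplacians: proof of Theorems \ref{T:Restricted} and
\ref{T:Semirestricted}}
\label{S:existence}

Let $(Z,S)$ be either $(\ZR,\SR)$ or $(\ZSr,\SSr)$. By Lemma \ref{L:refined} and Theorem \ref{T:sum},
\begin{equation}
\label{eq:strict}
0<S<\S_s.
\end{equation}
In Steps 1--3 we show that $S$ is achieved. Take a minimizing sequence, that is,
$\|u_h\|_{L^p(\R^n_+)}=1$ and $\E(u_h;Z)\to S$. In the Restricted case we extend $u_h$ by zero to $\R^n$.

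\medskip
\noindent
{\bf Step 1: rescaling.}
Lemma \ref{L:refined} gives $M(u_h)\ge c$ for large $h$. Hence there are $x_h\in\R^n_+$ and $r_h>0$ such
that $r_h^{n/p}A_{r_h}|u_h|(x_h)\ge c$. The dilations $u\mapsto r^{n/p}u(r\,\cdot)$ and the translations
parallel to $\partial\R^n_+$ preserve both $\E(\,\cdot\,;Z)$ and the norm of $L^p(\R^n_+)$. So we can assume
that $r_h=1$ and $x_h=t_he_1$, with $t_h>0$. Let $m_h$ be the integer part of $t_h$. Along a subsequence,
$m_h$ is either constant or strictly increasing. We put
$$
v_h=u_h(\,\cdot+m_he_1),\qquad H_h=\R^n_+-m_he_1,\qquad Z_h=Z-(m_he_1,m_he_1).
$$
Then
\begin{equation}
\label{eq:normalization}
\|v_h\|_{L^p(H_h)}=1,\qquad \E(v_h;Z_h)\to S,\qquad \int\limits_{B_2\cap H_h}|v_h|\,dx\ge c.
\end{equation}
The sets $H_h$ and $Z_h$ are nondecreasing in $h$; let $H_\infty$ and $Z_\infty$ be their unions.
If $m_h$ is constant, then $(H_\infty,Z_\infty)$ is a translate of $(\R^n_+,Z)$. Otherwise it is
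$(\R^n,\R^{2n})$.

\medskip
\noindent
{\bf Step 2: the weak limit.}
The sequence $v_h$ is bounded in $L^2(B_\rho)$ for every $\rho>0$. In the Restricted case this follows from
H\"older's inequality. In the Semirestricted case we integrate
$v_h(x)^2\le2(v_h(x)-v_h(y))^2+2v_h(y)^2$ over $B_\rho\times B_1^+$. This set is contained in $Z_h$, and
the density of $\mu$ is bounded away from zero on it.

Passing to a subsequence, we find $u:\R^n\to\R$ such that $v_h\to u$ weakly in each $L^2(B_\rho)$.
By Lemma \ref{L:Rellich}, the convergence is strong in $L^2(B_\rho\cap H_j)$ for all $\rho$ and $j$.
So we can also assume that $v_h\to u$ almost everywhere on $H_\infty$. The set $B_2\cap H_h$ does not
depend on $h$ for large $h$. Thus (\ref{eq:normalization}) and Fatou's lemma give
$$
0<\lambda:=\|u\|_{L^p(H_\infty)}\le1.
$$
Moreover,
\begin{align}
\label{eq:weak1}
f_h:=\chi_{H_h}|v_h|^{p-2}v_h&\to\chi_{H_\infty}|u|^{p-2}u&&\text{weakly in $L^{p'}(\R^n)$},\\
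\label{eq:weak2}
\chi_{Z_h}\delta v_h&\to\chi_{Z_\infty}\delta u&&\text{weakly in $L^2(\mu)$}.
\end{align}
Indeed, both sequences are bounded in the respective spaces, so it suffices to identify their weak limit
points. In (\ref{eq:weak1}) the convergence holds almost everywhere. As for (\ref{eq:weak2}), we have
$\delta v_h\to\delta u$ weakly in $L^2(B_\rho\times B_\rho,dxdy)$ and $\chi_{Z_h}\to\chi_{Z_\infty}$
pointwise. Hence the convergence holds against every continuous function with compact support in
$\{x\ne y\}$. In particular, $\E(u;Z_\infty)<\infty$.

\medskip
\noindent
{\bf Step 3: the limit is an extremal.}
On the space of functions $w$ with $w|_{H_h}\in L^p(H_h)$ and $\E(w;Z_h)<\infty$, which contains $v_h$
and $u$, consider the symmetric bilinear form
$$
Q_h(w,\tilde w)=\E(w,\tilde w;Z_h)-S\int\limits_{H_h}f_hw\,dx\int\limits_{H_h}f_h\tilde w\,dx.
$$
Since $\|f_h\|_{L^{p'}}=1$, H\"older's inequality and the definition of $S$ give
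$$
Q_h(w,w)\ge\E(w;Z_h)-S\|w\|^2_{L^p(H_h)}\ge0.
$$
Next, $\int_{H_h}f_hv_h\,dx=1$, so that $Q_h(v_h,v_h)\to0$, while $Q_h(u,u)\le\E(u;Z_\infty)$.
By the Cauchy--Schwarz inequality for $Q_h$,
$$
Q_h(v_h,u)=\E(v_h,u;Z_h)-S\int\limits_{H_h}f_hu\,dx\to0.
$$
In view of (\ref{eq:weak1}) and (\ref{eq:weak2}), this means that
\begin{equation}
\label{eq:final}
\E(u;Z_\infty)=S\lambda^p\le S\lambda^2=S\|u\|^2_{L^p(H_\infty)}.
\end{equation}
If $m_h\to\infty$, then $0\ne u\in\mathcal D^s(\R^n)$ and (\ref{eq:final}) implies $\S_s\le S$, contrary to
(\ref{eq:strict}). Hence $m_h$ is constant, and (\ref{eq:final}) says that a translate of $u$ achieves
$S$. Together with (\ref{eq:strict}), this proves Theorem \ref{T:Semirestricted} and the existence
statement in Theorem \ref{T:Restricted}.

\medskip
\noindent
{\bf Step 4: the upper bound in Theorem \ref{T:Restricted}.}
Let $u$ achieve $\SSr$, with $\|u\|_{L^p(\R^n_+)}=1$. Then $\E(u;\R^n_+\times\R^n_-)>0$, for otherwise $u$
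would be constant on $\R^n_+$. Hence $\SR\le\E(u;\ZR)<\E(u;\ZSr)=\SSr$. Now Theorem \ref{T:sum} gives
$2(\SR)^{\frac n{2s}}<\S_s^{\frac n{2s}}$, that is, $\SR<2^{-\frac{2s}n}\S_s$.
\QED

\begin{Remark}[Compactness]
Once $m_h$ is known to be constant, the definition of $S$ and (\ref{eq:final}) give
$\lambda^2\le\lambda^p$. Thus $\lambda=1$ and $\E(u;Z_\infty)=S$, so the convergence in (\ref{eq:weak2}) is
strong. Consequently, for both problems, every normalized minimizing sequence is relatively compact
in the energy norm, up to dilations and translations parallel to the boundary.
\end{Remark}

\section{Spectral Laplacian: proof of Theorem \ref{T:Spectral}}
\label{S:Spectral}

We follow \cite[Section 3]{MN}. Here, and only here, we use Lieb's theorem that $U_s$ achieves $\S_s$
(see \cite{Lb}, and \cite{CT} for this formulation).

For $u\in\DR$ put $\hat u(x)=u(|x_1|,x_2,\dots,x_n)$. Reflecting one of two points of $\R^n_+$ across the
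boundary increases their distance. Hence
\begin{equation}
\label{eq:reflection}
\E(\hat u;\R^{2n})\le4\,\E(u;\ZR),\qquad
\|\hat u\|^2_{L^p(\R^n)}=2^{1-\frac{2s}n}\|u\|^2_{L^p(\R^n_+)},
\end{equation}
and in particular $\hat u\in\mathcal D^s(\R^n)$. The local Neumann Laplacian is diagonalized by the cosine
transform, which takes $u$ to the Fourier transform $\mathcal F\hat u$ restricted to $\R^n_+$. So the
value of the Spectral quadratic form at $u$ is
$$
\int\limits_{\R^n_+}|\xi|^{2s}|\mathcal F\hat u|^2\,d\xi=\frac12\,\E(\hat u;\R^{2n})
\ge2^{-\frac{2s}n}\S_s\|u\|^2_{L^p(\R^n_+)}.
$$
Since $U_s$ is even in $x_1$, equality holds for $u=U_s|_{\R^n_+}$.
\QED

\begin{Remark}[An explicit gap]
From (\ref{eq:reflection}) we get $\SR\ge2^{-1-\frac{2s}n}\S_s$. Theorem \ref{T:sum} then gives a
quantitative form of the inequality conjectured in \cite{MN}, namely
$$
\SSr\le\big(1-2^{-1-\frac n{2s}}\big)^{\frac{2s}n}\S_s.
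$$
\end{Remark}

\end{document}
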